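\documentclass[12pt]{article}

\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{times}
\usepackage{setspace}
\numberwithin{equation}{section}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\proofinapp}[1]{\noindent\textit{Proof.} In Appendix~\ref{#1}.\medskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{Optimal Evaluation and Assignment on Networks:\\ A Short Proof of the Cutoff Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the main result of Cabrales and Cheng (2026), according to which a planner switches from positive to negative assortative assignment once effort matters enough for output. The original proof divides the range of evaluation weights into two branches and compares them case by case. We fix the assignment first. The best weight then maximizes total effort, whatever the importance of effort in output. The planner's value is therefore the larger of two affine functions, and the cutoff is the point where they cross. One pair of inequalities locates this point and yields every case of the theorem. We also show that the effort game has no pure equilibrium other than the interior one, so the result requires no equilibrium selection.
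\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}

An organization that rewards workers for outperforming their peers has to decide what counts as performance and who works where. The two decisions interact. Placing able workers where colleagues can learn from them raises output directly, but workers who are handed an advantage need less effort to meet their benchmark. \citet{CC2026}, henceforth CC, model this tradeoff with one network for competition and another for spillovers. Their main result, Proposition~3, is a cutoff rule. If the weight $s$ of effort in output is below a threshold, the planner sorts workers so as to maximize total advantage and gives effort a weight $\omega\ge s$ in evaluation. Above the threshold, the planner minimizes total advantage and sets $\omega\le s$.

This paper proves that result by a shorter route. CC first find the best assignment for each $\omega$. Since the answer changes at $\omega=s$, they are left with two maximization problems whose feasible sets move with $s$. They compare the two separately in three parameter cases. The third case requires two auxiliary comparisons at hypothetical output weights, followed by three subcases for the actual one.

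We maximize in the opposite order. Once the assignment is fixed, the evaluation rule affects output only through effort, so the best $\omega$ does not depend on $s$. Each assignment thus has a value that is affine in $s$, and only the two assortative assignments can matter. The cutoff is the intersection of their two lines. Evaluating each of them at the other's best weight shows that the cutoff lies between the two best weights. Hence the winning policy is automatically on the correct side of $\omega=s$. The two boundary cases of the theorem need no separate comparison, because in them the two weights coincide.

Our statement contains the original one under the same hypotheses, with its ties, boundary cases and closed-form cutoff. It also covers the low values of $s$ that CC treat in a separate lemma. We derive everything from the primitives, including equilibrium effort. In doing so we obtain uniqueness among all pure equilibria, where CC establish it among those in which every agent is active.

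The paper draws on three lines of work. First, the model, the cutoff rule and the effort formula are due to CC, whose proof is the only earlier one we know of. Several ingredients below also come from their Appendix~A.5: the function $G$, the weights $\bar\omega^\pm$, the description of $\widetilde T^\pm$ as maxima of $G$, and identity~\eqref{eq:shift}. They also reach the bounds $\bar\omega^-\le s^\star\le\bar\omega^+$ within their third case. Our contribution is to show that these ingredients settle the whole problem at once, without the branches.

Second, the optimization steps are classical. The extremal property of assortative assignments is the rearrangement inequality \citep[Theorem~368]{HLP1952}. Bounding a difference of two maxima by exchanging the maximizers is the revealed-preference argument familiar from \citet{Myerson1981} and from the envelope theorems of \citet{MilgromSegal2002}.

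Third, the effort stage belongs to the literature on network games. \citet{BCZ2006} link equilibrium actions to Katz-Bonacich centrality, and \citet{BBD2014} give conditions for uniqueness under strategic complementarities. To exclude corner equilibria, we adapt the standard comparison argument for matrices with a nonnegative inverse \citep{BermanPlemmons1994}.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:analysis} solves the effort game and then the planner's problem, and Section~\ref{sec:conclusion} offers closing remarks. Proofs not given in the text are in Appendix~\ref{app:proofs}.

\section{Model}\label{sec:model}

The environment and most of the notation are those of CC. A planner has $n$ agents to place in $n$ positions.

\subsection{Timing and scores}

The planner moves in Stage~1 and announces a \emph{policy} $(\omega,m)$. Here $\omega\in(0,1]$ is an evaluation weight and $m$ is an assignment, that is, a bijection from agents to positions. In Stage~2, the occupants of the positions $j=1,\dots,n$ simultaneously choose efforts $E_j\ge0$.

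Agent $i$ has a fixed type $a_i$, and $a^{(m)}$ lists the types by position. A nonnegative matrix $M$, the \emph{spillover structure}, turns types into \emph{effective advantages} $\theta^{(m)}:=Ma^{(m)}$. With $b:=M^\top\mathbf 1$, total effective advantage is
\[
B(m):=\mathbf 1^\top\theta^{(m)}=\sum_{i=1}^n a_i\,b_{m(i)}.
\]
Given a constant $\alpha$, position $j$ receives the score
\[
x_j:=\omega E_j+(1-\omega)\bigl(\theta_j^{(m)}+\alpha\bigr).
\]

\subsection{Stage 2: benchmarks and payoffs}

The \emph{competition structure} is a nonnegative matrix $W$ with zero diagonal, and $\beta\ge0$ measures its strength. The occupant of position $j$ wins a reward $U>0$ if $x_j$, plus a normal shock with mean zero and standard deviation $\sigma>0$, reaches the benchmark $\beta(Wx)_j$. Each unit of effort costs $v>0$. Her expected payoff is therefore
\[
U\Phi(z_j)-vE_j,
\qquad\text{where}\qquad
z:=\frac{1}{\sigma}(I-\beta W)x.
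\]
Here $I$ is the identity matrix, and $\Phi$ and $\phi$ denote the standard normal distribution function and density. By an equilibrium we mean a Nash equilibrium in pure strategies.

\subsection{Stage 1: the planner's objective}

Position $j$ produces $sE_j+(1-s)(\theta_j^{(m)}+\alpha)$, where $s\in(0,1]$. Up to the constant $(1-s)n\alpha$, total output at the equilibrium efforts $E^*$ equals
\begin{equation}\label{eq:objective}
\mathcal W(\omega,m):=s\,\mathbf 1^\top E^*+(1-s)B(m).
\end{equation}
This is the quantity that the planner maximizes.

\section{Analysis}\label{sec:analysis}

\subsection{Equilibrium in Stage 2}

We use the two assumptions under which CC state their result. Let $\rho(W)$ be the spectral radius of $W$.

\begin{assumption}[Network stability]\label{ass:network}
$\beta\rho(W)<1$.
\end{assumption}

It follows that $(I-\beta W)^{-1}=\sum_{k\ge0}(\beta W)^k$ exists and has nonnegative entries. Define the Katz centralities and their sum by
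\[
q:=(I-\beta W)^{-1}\mathbf 1,\qquad Q:=\mathbf 1^\top q>0.
\]
Also set $\underline\omega:=v\sigma\sqrt{2\pi}/U$ and, for $\omega>\underline\omega$,
\begin{equation}\label{eq:zbar}
\bar z(\omega):=\sqrt{2\log(\omega/\underline\omega)},
\qquad\text{so that}\qquad
v=\frac{U\omega}{\sigma}\,\phi\bigl(\bar z(\omega)\bigr).
\end{equation}

\begin{assumption}[Interior-equilibrium region]\label{ass:interior}
For some $\omega^I\in(\underline\omega,1]$, the inequalities
\[
0<\bar z(\omega)q_j-\frac{1-\omega}{\sigma}\bigl(\theta_j^{(m)}+\alpha\bigr)<2\bar z(\omega)
\]
hold at all positions $j$, under all assignments $m$ and for all $\omega\in[\omega^I,1]$.
\end{assumption}

\begin{proposition}[Equilibrium effort]\label{prop:effort}
Let Assumptions~\ref{ass:network} and~\ref{ass:interior} hold. After any policy $(\omega,m)$ with $\omega\in[\omega^I,1]$, the effort game has exactly one equilibrium,
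\begin{equation}\label{eq:effort}
E^*=\frac{\sigma\bar z(\omega)}{\omega}\,q-\frac{1-\omega}{\omega}\bigl(\theta^{(m)}+\alpha\mathbf 1\bigr),
\end{equation}
and all its entries are positive.
\end{proposition}

\proofinapp{app:effort}

Intuitively, extra effort pays exactly when an agent's margin $z_j$ lies between $-\bar z(\omega)$ and $\bar z(\omega)$. When the others play $E^*$, Assumption~\ref{ass:interior} places her inside this interval at zero effort. She therefore works until she reaches its upper end.

\subsection{Optimal evaluation and assignment}

As in CC, the planner chooses $\omega$ from $[\omega^I,1]$, and optimality refers to this range. Label agents and positions so that $a_1\le\dots\le a_n$ and $b_1\le\dots\le b_n$, breaking ties in any way. The \emph{positive} and \emph{negative assortative} assignments are $m^+(i):=i$ and $m^-(i):=n+1-i$. Write $B^\pm:=B(m^\pm)$. We keep CC's standing assumption that $B^+>B^-$. Define
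\begin{equation}\label{eq:G}
G(B,\omega):=n\alpha+\frac{\sigma Q\bar z(\omega)-B-n\alpha}{\omega}.
\end{equation}

\begin{lemma}[Reduced objective]\label{lem:reduced}
Let Assumptions~\ref{ass:network} and~\ref{ass:interior} hold. For every assignment $m$ and every $\omega\in[\omega^I,1]$,
\[
\mathcal W(\omega,m)=B(m)+s\,G\bigl(B(m),\omega\bigr)
\qquad\text{and}\qquad
B^-\le B(m)\le B^+.
\]
\end{lemma}

\begin{proof}
Summing \eqref{eq:effort} gives $\mathbf 1^\top E^*=B(m)+G(B(m),\omega)$, and substituting in \eqref{eq:objective} gives the formula. If $m(i)>m(i+1)$, exchanging the positions of agents $i$ and $i+1$ changes $B(m)$ by $(a_{i+1}-a_i)(b_{m(i)}-b_{m(i+1)})\ge0$. Finitely many such exchanges sort $m$ into $m^+$. Exchanges in the opposite direction weakly lower $B(m)$ and sort $m$ into $m^-$.
\end{proof}

For a given assignment, then, the planner maximizes $G$, in which $s$ does not appear. To describe the solution, let
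\[
K(B):=\frac{B+n\alpha}{\sigma Q},\qquad
z(B):=\frac{K(B)+\sqrt{K(B)^2+4}}{2},\qquad
\widehat\omega(B):=\underline\omega\,e^{z(B)^2/2}.
\]
Thus $z(B)$ is the positive solution of $z-1/z=K(B)$, and $\widehat\omega$ is strictly increasing.

\begin{lemma}[Best weight for a given assignment]\label{lem:weight}
Let Assumptions~\ref{ass:network} and~\ref{ass:interior} hold. For every $B$, the unique maximizer of $G(B,\cdot)$ on $[\omega^I,1]$ is
\[
\bar\omega(B):=\min\bigl\{1,\max\{\omega^I,\widehat\omega(B)\}\bigr\}.
\]
\end{lemma}

\proofinapp{app:weight}

Write $\bar\omega^\pm:=\bar\omega(B^\pm)$ and $\widetilde T^\pm:=G(B^\pm,\bar\omega^\pm)$. None of these four numbers depends on $s$. CC phrase their result in terms of weights that are also truncated at $s$:
\begin{equation}\label{eq:candidates}
\begin{aligned}
\omega_+^*&:=\min\bigl\{1,\max\{s,\omega^I,\widehat\omega(B^+)\}\bigr\}=\max\{s,\bar\omega^+\},\\
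\omega_-^*&:=\min\bigl\{s,\max\{\omega^I,\widehat\omega(B^-)\}\bigr\}=\min\{s,\bar\omega^-\}.
\end{aligned}
\end{equation}
The second equality in each line holds because $s\le1$. We can now state the main result. Its Cases 1--3 are Proposition~3 of CC.

\begin{proposition}[Optimal policy]\label{prop:cutoff}
Let Assumptions~\ref{ass:network} and~\ref{ass:interior} hold, and let $s\in(0,1]$. Then $\widetilde T^->\widetilde T^+$, and the cutoff
\[
s^\star:=\frac{B^+-B^-}{\widetilde T^--\widetilde T^+}
\]
satisfies $\bar\omega^-\le s^\star\le\bar\omega^+$. The policy $(\omega_+^*,m^+)$ is optimal if $s\le s^\star$, and the policy $(\omega_-^*,m^-)$ is optimal if $s\ge s^\star$. In particular, the following statements hold for $s\ge\omega^I$.

\smallskip
\emph{Case 1.} When $\widehat\omega(B^-)>1$, the policy $(\omega_+^*,m^+)$ is optimal.

\smallskip
\emph{Case 2.} When $\widehat\omega(B^+)<\omega^I$, the policy $(\omega_-^*,m^-)$ is optimal. If in addition $s=\omega^I$, then $(\omega^I,m)$ is optimal for every $m$.

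\smallskip
\emph{Case 3.} When $\widehat\omega(B^-)\le1$ and $\widehat\omega(B^+)\ge\omega^I$, the policy $(\omega_+^*,m^+)$ is optimal for $s<s^\star$, the policy $(\omega_-^*,m^-)$ is optimal for $s>s^\star$, and both are optimal at $s=s^\star$. In this case the terms defining $s^\star$ are
\begin{align*}
\widetilde T^-&=
\begin{cases}
n\alpha+\dfrac{\sigma Q}{\widehat\omega(B^-)z(B^-)}&\text{if }\widehat\omega(B^-)\ge\omega^I,\\[1em]
n\alpha+\dfrac{\sigma Q\bar z(\omega^I)-B^--n\alpha}{\omega^I}&\text{otherwise,}
\end{cases}\\[0.5em]
\widetilde T^+&=
\begin{cases}
n\alpha+\dfrac{\sigma Q}{\widehat\omega(B^+)z(B^+)}&\text{if }\widehat\omega(B^+)\le1,\\[1em]
\sigma Q\bar z(1)-B^+&\text{otherwise.}
\end{cases}
\end{align*}
\end{proposition}

\proofinapp{app:cutoff}

The idea is that the planner's value equals
\[
\max\bigl\{B^++s\widetilde T^+,\;B^-+s\widetilde T^-\bigr\}.
\]
Positive sorting has the higher intercept and negative sorting the higher slope, so the two lines cross once. Cases 1 and 2 are situations in which they cross at an endpoint of $[\omega^I,1]$. Since $s^\star\ge\omega^I$, the proposition also shows that $(\omega_+^*,m^+)$ is optimal whenever $s<\omega^I$, which is Lemma~3 of CC.

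CC stress that the planner generally does not evaluate agents by their true output. Fixing the assignment first shows that exceptions can occur only at the endpoints.

\begin{corollary}[Evaluation differs from output]\label{cor:wedge}
Let Assumptions~\ref{ass:network} and~\ref{ass:interior} hold. If $\omega^I<s<1$, no optimal policy has $\omega=s$.
\end{corollary}

\proofinapp{app:wedge}

\begin{example}
Take the three-agent star of CC's Example~1(i), in which $\alpha=0$, $\sigma=1$, $\underline\omega=0.02\sqrt{2\pi}$, $\omega^I=0.25$, $Q=32/7$, $B^-=6$ and $B^+=8$. The best weights are $\bar\omega^-\approx0.279$ and $\bar\omega^+\approx0.568$. The planner's value is approximately
\[
\max\{8+3.649\,s,\;6+8.854\,s\}.
\]
The lines meet at $s^\star\approx0.384$, between the two weights. As $s$ rises through this point, the optimal weight drops from $0.568$ to $0.279$, jumping over $s$.
\end{example}

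\section{Conclusion}\label{sec:conclusion}

We have derived the cutoff rule of Cabrales and Cheng from two features of their model. For a fixed evaluation rule, output is affine in total advantage. For a fixed assignment, the best evaluation rule is independent of the importance of effort. Together these reduce the planner's problem to a comparison of two lines. Like the original result, ours concerns weights in $[\omega^I,1]$. For lower weights some agents may be inactive, and Appendix~A.6 of CC gives sufficient conditions under which the planner gains nothing from them.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:effort}}\label{app:effort}

\begin{proof}
Write $\bar z=\bar z(\omega)$ and define $E^*$ by \eqref{eq:effort}. Assumption~\ref{ass:interior} says that $0<\frac{\omega}{\sigma}E_j^*<2\bar z$. For any profile $E\ge0$, put $d:=\frac{\omega}{\sigma}(E-E^*)$. Then $x=\sigma(\bar zq+d)$, and so
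\begin{equation}\label{eq:margin}
z=\bar z\mathbf 1+(I-\beta W)d,
\qquad\text{with } d_j>-2\bar z\text{ for all }j.
\end{equation}
By \eqref{eq:zbar}, the marginal payoff of effort at position $j$ is $\frac{U\omega}{\sigma}\bigl(\phi(z_j)-\phi(\bar z)\bigr)$, which has the sign of $\bar z-|z_j|$.

\emph{Existence.} If all other agents play $E^*$, then $z_j=\bar z+d_j>-\bar z$. The marginal payoff therefore has the sign of $-d_j$ at every $E_j\ge0$, and $E_j^*$ is the best response.

\emph{Uniqueness.} Let $E$ be an equilibrium. If $E_j>0$, then $z_j=\bar z$, because the only other critical point, $z_j=-\bar z$, is a strict local minimum. If all efforts are positive, \eqref{eq:margin} thus gives $d=0$. This is all that CC's formulation requires.

To allow for zero efforts, let $p_j:=\max\{d_j,0\}$. If $d_j>0$, then $E_j>0$, so \eqref{eq:margin} gives $p_j=\beta(Wd)_j\le\beta(Wp)_j$. Otherwise $p_j=0\le\beta(Wp)_j$. Thus $(I-\beta W)p\le0$. Multiplying by the nonnegative inverse gives $p\le0$, that is, $d\le0$. By \eqref{eq:margin} we now have $z_j\ge\bar z+d_j>-\bar z$. No marginal payoff is positive in equilibrium, so $z_j\ge\bar z$ for all $j$. Hence $(I-\beta W)d\ge0$, which gives $d\ge0$. Therefore $d=0$.
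\end{proof}

\subsection{Proof of Lemma~\ref{lem:weight}}\label{app:weight}

\begin{proof}
Make the increasing change of variable $\omega=\underline\omega e^{t^2/2}$ with $t>0$, so that $t=\bar z(\omega)$. Then
\[
G(B,\omega)=n\alpha+\frac{\sigma Q}{\underline\omega}\bigl(t-K(B)\bigr)e^{-t^2/2}.
\]
The derivative in $t$ has the sign of $1+K(B)t-t^2=\bigl(z(B)-t\bigr)\bigl(t+1/z(B)\bigr)$. So $G(B,\cdot)$ rises strictly up to $\widehat\omega(B)$ and falls strictly afterwards. Its unique maximizer on $[\omega^I,1]$ is the point of that interval nearest to $\widehat\omega(B)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cutoff}}\label{app:cutoff}

\begin{proof}
By Lemma~\ref{lem:reduced}, for fixed $\omega$ the objective is affine in $B(m)\in[B^-,B^+]$, with slope $1-s/\omega$. It is thus maximized by $m^+$ or by $m^-$. By Lemma~\ref{lem:weight}, the best policies using these assignments are $(\bar\omega^\pm,m^\pm)$, with values $B^\pm+s\widetilde T^\pm$. The better of these two policies is therefore optimal.

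By \eqref{eq:G},
\begin{equation}\label{eq:shift}
G(B^-,\omega)-G(B^+,\omega)=\frac{B^+-B^-}{\omega}.
\end{equation}
Evaluate this at $\bar\omega^+$, using $G(B^-,\bar\omega^+)\le\widetilde T^-$, and at $\bar\omega^-$, using $G(B^+,\bar\omega^-)\le\widetilde T^+$. The result is
\[
0<\frac{B^+-B^-}{\bar\omega^+}\;\le\;\widetilde T^--\widetilde T^+\;\le\;\frac{B^+-B^-}{\bar\omega^-}.
\]
Hence $s^\star$ is well defined and $\bar\omega^-\le s^\star\le\bar\omega^+$. The two values differ by
\[
\bigl(B^++s\widetilde T^+\bigr)-\bigl(B^-+s\widetilde T^-\bigr)=\bigl(\widetilde T^--\widetilde T^+\bigr)(s^\star-s).
\]
If $s\le s^\star$, then $(\bar\omega^+,m^+)$ is optimal, and $\omega_+^*=\bar\omega^+$ by \eqref{eq:candidates} since $s\le\bar\omega^+$. If $s\ge s^\star$, then $(\bar\omega^-,m^-)$ is optimal, and $\omega_-^*=\bar\omega^-$ since $s\ge\bar\omega^-$. This proves the general statement.

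The three cases follow by substitution, recalling that $\widehat\omega(B^-)<\widehat\omega(B^+)$. In Case~1, $\bar\omega^-=\bar\omega^+=1$, so $s^\star=1\ge s$. In Case~2, $\bar\omega^-=\bar\omega^+=\omega^I$, so $s^\star=\omega^I\le s$. If also $s=\omega^I$, the slope $1-s/\omega$ vanishes at the optimal weight $\omega^I$, so every assignment is optimal with it. In Case~3, $\bar\omega^-=\max\{\omega^I,\widehat\omega(B^-)\}$ and $\bar\omega^+=\min\{1,\widehat\omega(B^+)\}$. Inserting these in \eqref{eq:G} gives the stated formulas, because $\bar z(\widehat\omega(B))=z(B)$ and $\sigma Qz(B)-B-n\alpha=\sigma Q/z(B)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:wedge}}\label{app:wedge}

\begin{proof}
At $\omega=s$ all assignments have the same value. If one such policy were optimal, both $(s,m^+)$ and $(s,m^-)$ would be optimal, and Lemmas~\ref{lem:reduced} and~\ref{lem:weight} would give $\bar\omega^+=\bar\omega^-=s$. Since $\omega^I<s<1$, this means $\widehat\omega(B^+)=\widehat\omega(B^-)$, contradicting $B^+>B^-$.
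\end{proof}

\end{document}
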